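\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\supp}{\operatorname{supp}}

\title{Exchangeable and uniform measures\\
on the boundary of Artin--Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbes and Mairesse proved that the boundary of an irreducible trace monoid
carries only one probability measure for which the probability of a prefix
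depends only on its length, and that this measure is Bernoulli. We assume
only that the probability of a prefix does not depend on the order of its
letters, and we determine all such measures for every Artin--Tits monoid,
irreducible or not. Those under which every letter recurs are exactly the
mixtures of Bernoulli measures with this property, as in de Finetti's
theorem. It follows that the uniform measure is unique, except for the Dirac
mass at $\Delta^\infty$ and mixtures with it in spherical type. For a general
homogeneous monoid with conditional least common multiples, the uniform
measures form a simplex whose number of vertices is at most the degree of the
M\"obius polynomial, and this bound is attained in every degree.
\end{abstract}

\section{Introduction}

Infinite traces model the non-terminating runs of concurrent systems. A
probability measure $\nu$ on them is described by the numbers $\nu(\Up u)$,
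the probability that the finite trace $u$ is a prefix of the run. Abbes and
Mairesse~\cite{AM} introduced the \emph{Bernoulli} measures, for which
$u\mapsto\nu(\Up u)$ is multiplicative, and determined them for irreducible
trace monoids. They also proved a rigidity theorem: on the boundary of such a
monoid, exactly one probability measure is \emph{uniform}, in the sense that
$\nu(\Up u)$ depends only on the length of~$u$, and this measure is
Bernoulli.

That theorem deduces absence of memory from a symmetry. For words, de
Finetti's theorem does so from a much weaker symmetry,
\emph{exchangeability}: the probability of a prefix is unchanged when its
letters are permuted. We look for the analogue of de Finetti's theorem for
traces, and more generally for Artin--Tits monoids, a class which also
contains the braid monoids.

\paragraph{Why the classical argument fails.}
For infinite words one has
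$\nu(\Up u)-\nu(\Up ua)=\sum_{b\neq a}\nu(\Up ub)$. Hence the finite
differences of an exchangeable measure are again measures, and Hausdorff's
moment theorem applies. As soon as two letters commute, cylinders overlap and
the identity acquires negative terms.

The conclusion itself then fails. In $\langle a,b,c\mid ab=ba\rangle$, the
Dirac mass at $b\,a^\infty$ is exchangeable. It gives probability $1$ to the
prefix $b$ and probability $0$ to the prefix $b^2$, so it is not a mixture of
Bernoulli measures. In a braid monoid there is a further obstacle. One
boundary point, $\Delta^\infty$, has every braid as a prefix, so that its
Dirac mass is a second uniform measure.

\paragraph{Results.}
We show that these two phenomena account for everything. Call an infinite
element \emph{fair} if every letter recurs in it. In every Artin--Tits
monoid, an exchangeable measure carried by the fair elements is a unique
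mixture of Bernoulli measures (Theorem~\ref{t:finetti}). In general, a letter
which occurs without recurring must commute with all the recurring letters.
This yields the complete list of extremal exchangeable measures, with no
hypothesis on the monoid or on the measure (Theorem~\ref{t:all}). As a special
case we obtain all uniform measures (Theorem~\ref{t:uniform}); for irreducible
trace monoids this is the rigidity theorem of~\cite{AM}.

We then ask whether this rigidity extends to all homogeneous monoids with
conditional least common multiples. It does not. The uniform measures on the
boundary always form a simplex with at most $\deg\mu$ vertices, where $\mu$
is the M\"obius polynomial, but there are monoids in which every root of
$\mu$ gives a vertex (Theorem~\ref{t:lcm}).

\paragraph{Related work.}
The closest works are those of Abbes, Gou\"ezel, Jug\'e and Mairesse. They
extend the construction of~\cite{AM} to braid monoids~\cite{AGJM1} and to
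irreducible Artin--Tits monoids~\cite{AGJM2}, parametrize the multiplicative
measures, and single out the uniform measure among these. We rely on their
theorem that the Charney graph is strongly connected. For irreducible
monoids, Proposition~\ref{p:bern} below is essentially their description of
multiplicative measures. Multiplicative measures also appear as equilibrium
states of Toeplitz algebras~\cite{BLRS,ALN,GLL}. In all these works
multiplicativity is an assumption, whereas here it is a conclusion. To our
knowledge, Theorems~\ref{t:finetti} and~\ref{t:all} are new already for trace
monoids, and Theorem~\ref{t:uniform} is new already for braid monoids.

Our proof uses two classical ideas. Permuting the excursions of a path is the
method of Diaconis and Freedman for Markov chains~\cite{DF}; see
also~\cite{PS,ANS} for exchangeability on subshifts. Deducing a
representation by exponentials from a convolution equation goes back to
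Choquet and Deny~\cite{CD}.

\paragraph{Organization of the paper.}
Section~\ref{s:frame} gives the definitions and states the theorems.
Section~\ref{s:ex} treats examples, including those showing that the bound of
Theorem~\ref{t:lcm} is sharp. Section~\ref{s:tools} prepares the proofs, which
are completed in Section~\ref{s:proofs}. Section~\ref{s:concl} says what
remains open.

\section{Framework and results}\label{s:frame}

\subsection{Monoids and their boundary}

In a monoid $\M$ with unit $e$, write $u\leq v$, and call $u$ a \emph{prefix}
of~$v$, if $v\in u\M$. We say that $\M$ is an \emph{LCM monoid} if:
\begin{itemize}
\item it is generated by a finite non-empty set $\Sigma$ of \emph{letters},
and some morphism $|\cdot|:\M\to\NN$ has value $1$ on~$\Sigma$;
\item it is left cancellative;
\item any two elements $u,v$ with a common upper bound have a least one,
$u\vee v$.
\end{itemize}

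An \emph{ideal} is a non-empty, downward closed and directed subset of
$(\M,\leq)$. The ideals form a compact subset $\Mb$ of $\{0,1\}^\M$; for trace
monoids these are the generalized traces of~\cite{AM}. We identify $u\in\M$
with the ideal of its prefixes. The \emph{boundary} is
$\partial\M=\Mb\setminus\M$.

The \emph{cylinder} $\Up u=\{\xi\in\Mb:u\in\xi\}$ is clopen. The set
$\Up u\cap\Up v$ equals $\Up(u\vee v)$ if $u\vee v$ exists, and is empty
otherwise. Hence a finite signed Borel measure is determined by its values on
cylinders. For $\xi\in\Mb$, let $u\xi$ be the ideal generated by
$\{uv:v\in\xi\}$. The map $\xi\mapsto u\xi$ is a homeomorphism from $\Mb$ onto
$\Up u$, whose inverse we write $\xi\mapsto u^{-1}\xi$, and
$u(\Up v)=\Up uv$. All measures are finite, and they are non-negative unless
we say otherwise.

Given a symmetric function $\ell(a,b)\in\{2,3,\dots,\infty\}$ on pairs of
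distinct letters, the \emph{Artin--Tits monoid} is presented by the relations
$aba\cdots=bab\cdots$, with $\ell(a,b)$ letters on each side, for
$\ell(a,b)<\infty$. Trace monoids correspond to $\ell\in\{2,\infty\}$. We use
the following standard facts; see~\cite{BS} and~\cite[Ch.~IX]{Garside}.
\begin{itemize}
\item[(A1)] $\M$ is an LCM monoid, and is isomorphic to its opposite. For
distinct letters, $a\vee b$ exists if and only if $\ell(a,b)<\infty$, and it is
then the alternating product of length $\ell(a,b)$.
\item[(A2)] For $J\subseteq\Sigma$, the submonoid $\M_J$ generated by $J$ is
the Artin--Tits monoid of the restriction of~$\ell$. It is closed under
divisors and under existing least common multiples, on both sides.
\item[(A3)] $\M$ is the direct product of its \emph{irreducible factors}
$\M_J$, where $J$ ranges over the connected components of the graph with edges
$\{a,b\}$ such that $\ell(a,b)\neq2$.
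\item[(A4)] $\M$ is \emph{spherical} if $\Delta=\bigvee\Sigma$ exists. In this
case every element is a prefix of a power of~$\Delta$.
\end{itemize}
In spherical type, $\M$ itself is an ideal, denoted $\Delta^\infty$, and
$u\Delta^\infty=\Delta^\infty$ for all~$u$. The completion of a direct product
is the product of the completions.

All words representing an element $u$ of an Artin--Tits monoid use the same
set of letters, $\supp u$. For $\xi\in\Mb$ put
\[
\supp\xi=\bigcup_{u\in\xi}\supp u,\qquad
J(\xi)=\bigcap_{u\in\xi}\supp(u^{-1}\xi).
\]
The letters of $J(\xi)$ are those which \emph{recur} in~$\xi$. We call $\xi$
\emph{fair} if $J(\xi)=\Sigma$, and we write $\F(\M)$ for the set of fair
elements. We have $J(u\xi)=J(\xi)$. The sets $\supp(u^{-1}\xi)$ decrease as
$u$ increases in~$\xi$, so the intersection is attained. Therefore
\begin{equation}\label{e:EJ}
E_J:=\{\xi\in\Mb:J(\xi)=J\}=\bigcup_{u\in\M}u\,\F(\M_J),
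\qquad E_\emptyset=\M .
\end{equation}

\subsection{Valuations and Bernoulli measures}

A \emph{valuation} is a morphism $f:\M\to([0,\infty),\times)$. We identify it
with the vector $(f(a))_{a\in\Sigma}$. The \emph{Bernoulli measure} $\nu_f$,
when it exists, is the probability measure on $\Mb$ with $\nu_f(\Up u)=f(u)$
for all~$u$. Put
\[
G_f(t)=\sum_{u\in\M}f(u)\,t^{|u|},\qquad
\mu_f(t)=\sum_{A}(-1)^{\#A}f\bigl({\textstyle\bigvee}A\bigr)\,t^{|\bigvee A|},
\]
where $A$ ranges over the subsets of $\Sigma$ having an upper bound. Call $f$
\emph{critical} if it is positive and $G_f$ has radius of convergence~$1$. For
a positive valuation $f$, exactly one of the valuations $f(u)t^{|u|}$, $t>0$,
is critical.

For $f\equiv1$ we obtain the growth series $G$ and the \emph{M\"obius
polynomial}~$\mu$. Let $p_0=p_0(\M)$ be the radius of convergence of~$G$. It
is the smallest positive root of~$\mu$, because $G=1/\mu$. We write $\nu_t$
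for the Bernoulli measure of the valuation $t^{|u|}$.

\begin{definition}
A positive valuation on an Artin--Tits monoid is \emph{admissible} if, on each
irreducible factor, either it is critical, or it is identically $1$ and the
factor is spherical. The Borel set of admissible valuations is denoted
$\Adm(\M)$.
\end{definition}

\begin{proposition}\label{p:bern}
Let $f$ be a valuation on an Artin--Tits monoid. Then $f$ is admissible if and
only if $\nu_f$ exists and is carried by $\F(\M)$.
\end{proposition}

\subsection{Exchangeable measures}

\begin{definition}
A measure $\nu$ on $\Mb$ is \emph{exchangeable} if $\nu(\Up a_1\cdots a_k)$ is
a symmetric function of the letters $a_1,\dots,a_k$, for every~$k$.
\end{definition}

Let $\approx$ be the equivalence relation on $\M$ generated by permuting the
letters of representative words. It is a congruence, and its classes, the
\emph{anagram classes}, are finite. Thus $\nu$ is exchangeable if and only if
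$\nu(\Up u)$ is constant on anagram classes. Bernoulli measures are
exchangeable.

\begin{theorem}\label{t:finetti}
Let $\M$ be an Artin--Tits monoid. A probability measure $\nu$ on $\F(\M)$ is
exchangeable if and only if
\[
\nu=\int_{\Adm(\M)}\nu_f\,d\rho(f)
\]
for some probability measure~$\rho$. The measure $\rho$ is unique.
\end{theorem}

To remove the fairness assumption, put, for $J\subseteq\Sigma$,
\[
J^\perp=\{a\in\Sigma\setminus J:\ \ell(a,b)=2\text{ for all }b\in J\}.
\]
A \emph{label} is a triple $(J,\kappa,f)$, where $J\subseteq\Sigma$, $\kappa$
is an anagram class of $\M_{J^\perp}$, and $f\in\Adm(\M_J)$. Let
$\nu_{J,\kappa,f}$ be the law of $u\eta$, where $u$ is uniformly distributed
on~$\kappa$, and $\eta\in\Mb_J$ is independent of $u$ with law~$\nu_f$. For
$J=\emptyset$ there is one valuation, and $\eta=e$.

\begin{theorem}\label{t:all}
Let $\M$ be an Artin--Tits monoid. The exchangeable probability measures on
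$\Mb$ are exactly the mixtures of the measures $\nu_{J,\kappa,f}$, and the
mixing measure on labels is unique. In particular, the $\nu_{J,\kappa,f}$ are
the extremal exchangeable measures. Those carried by $\partial\M$ are those
with $J\neq\emptyset$.
\end{theorem}

\subsection{Uniform measures}

A measure on $\Mb$ is \emph{uniform} if $\nu(\Up u)=\gamma_{|u|}$ for some
sequence $(\gamma_n)$. No multiplicativity is assumed.

\begin{theorem}\label{t:uniform}
Let $\M$ be an Artin--Tits monoid.
\begin{enumerate}
\item If $\M$ is not spherical, then $\nu_{p_0}$ is the only uniform
probability measure on $\partial\M$.
\item If $\M$ is spherical, the uniform probability measures on $\partial\M$
are the convex combinations of $\nu_{p_0}$ and $\nu_1=\delta_{\Delta^\infty}$.
\end{enumerate}
\end{theorem}

Outside the Artin--Tits class, the situation is as follows.

\begin{theorem}\label{t:lcm}
Let $\M$ be an LCM monoid.
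\begin{enumerate}
\item The uniform probability measures on $\partial\M$ form a simplex. Its
vertices are mutually singular, and their number $r$ satisfies
$1\leq r\leq\deg\mu$.
\item The vertices are Bernoulli measures, unless $\mu(t)$ is divisible by
$t^k-p^k$ for some $k\geq2$ and some $p>0$.
\item For every $n\geq1$ there is an LCM monoid, cancellative on both sides
and in which $u\vee v$ always exists, such that $r=\deg\mu=n$.
\end{enumerate}
\end{theorem}

\section{Examples and applications}\label{s:ex}

\subsection{Two small monoids}

Consider $\langle a,b,c\mid ab=ba\rangle$, the running example of~\cite{AM}.
By Theorem~\ref{t:all}, the extremal exchangeable measures on its boundary
are:
\begin{itemize}
\item the Bernoulli measures with $f(a),f(b)\in(0,1)$ and
$f(c)=(1-f(a))(1-f(b))$, which are those found in~\cite{AM};
\item the laws of non-degenerate i.i.d.\ sequences on $\{a,c\}$ and on
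$\{b,c\}$;
\item the Dirac masses at $c^\infty$, at $a^\infty b^\infty$, and at
$b^ka^\infty$ and $a^kb^\infty$ for $k\geq0$.
\end{itemize}

In the braid monoid $\langle a,b\mid aba=bab\rangle$, a positive valuation has
$f(a)=f(b)$, and $\mu(t)=(1-t)(1-t-t^2)$. The exchangeable probability
measures on the boundary form a tetrahedron with vertices $\nu_{p_0}$,
$\delta_{\Delta^\infty}$, $\delta_{a^\infty}$ and $\delta_{b^\infty}$, where
$p_0=(\sqrt5-1)/2$. The uniform ones form the edge joining the first two
vertices.

\subsection{Monoids with many uniform measures}\label{s:sharp}

We prove point~3 of Theorem~\ref{t:lcm}, taking point~1 for granted. The
monoids are built from Ore's linearized polynomials~\cite{Ore}. The
construction is in the spirit of the $\widetilde A_n$-groups of Cartwright and
Steger~\cite{CS}; for related infinite lattices, see~\cite{Hop}.

Fix a prime power $q$ and $n\geq1$. The map $s(x)=x^{q^n}-x$ is
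$\FF_q$-linear on $\overline{\FF}_q$, and $\dim\ker s^k=nk$. Put
$U=\bigcup_k\ker s^k$. For a finite $\FF_q$-subspace $V\subset U$ with
$s(V)\subseteq V$, let
\[
P_V(X)=\prod_{v\in V}(X-v).
\]
By~\cite{Ore}, $P_V$ defines an $\FF_q$-linear map. Since $V$ is stable under
$x\mapsto x^{q^n}$, the coefficients of $P_V$ lie in $\FF_{q^n}$, so $P_V$
commutes with~$s$. Hence, for two such subspaces $V$ and $W$, the spaces
$P_V^{-1}(W)$ and $P_V(W)$ are again finite $s$-stable subspaces of~$U$.
Comparing degrees and roots gives
\[
P_W\circ P_V=P_{P_V^{-1}(W)},\qquad
P_{P_V(W)}\circ P_V=P_W\quad\text{if }V\subseteq W .
\]

The $P_V$ therefore form a monoid $\M$ for the product $P\cdot Q=Q\circ P$.
In it, $P_V\leq P_W$ if and only if $V\subseteq W$, so
$P_V\vee P_W=P_{V+W}$. The monoid is cancellative, because its elements are
additive, surjective and have finite kernels. The dimension of $V$ is a length
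morphism. As $s$ is nilpotent on $V$, every $V\neq0$ contains a line of
$\ker s$, so these lines generate~$\M$. Their joins lie in $\ker s$, whence
$\deg\mu\leq n$.

Let $0\leq j<n$. Choose independent random linear forms
$\theta_1,\dots,\theta_j$ on~$U$, with independent uniform values on a fixed
basis, and consider the random ideal
\[
\xi=\{P_V\in\M:\ V\subseteq\ker\theta_1\cap\dots\cap\ker\theta_j\}.
\]
It contains $P_V$ with probability $q^{-j\dim V}$. It is infinite: for each
$k$ it contains the element associated with the $s$-stable subspace
\[
\{x\in\ker s^k:\ \theta_i(s^mx)=0\text{ for }1\leq i\leq j,\ 0\leq m<k\},
\]
whose dimension is at least $(n-j)k$. So the measures
$\nu_1,\nu_{1/q},\dots,\nu_{1/q^{n-1}}$ exist and are carried by
$\partial\M$. They are linearly independent, hence $n\leq r\leq\deg\mu\leq n$.
This proves point~3.

Each $q^{-j}$ is a root of~$\mu$ by~\eqref{e:atom} below, so
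$\mu(t)=\prod_{j<n}(1-q^jt)$ and $p_0=q^{1-n}$. In the language
of~\cite{BLRS,ALN,GLL}, a measure $\nu_t$ yields an equilibrium state of the
Toeplitz algebra at inverse temperature $-\log t$. It is shown
in~\cite{BLRS} that states below the critical inverse temperature can only
come from roots of~$\mu$. For $n\geq3$, the monoids above have such states at
inverse temperatures strictly between $0$ and the critical one.

\section{Auxiliary tools}\label{s:tools}

\subsection{Translations and existence of Bernoulli measures}\label{s:transl}

In this subsection $\M$ is an LCM monoid. For a signed measure $\nu$ on $\Mb$
define $T_u\nu(B)=\nu(uB)$, so that $T_u\nu(\Up v)=\nu(\Up uv)$. Comparing
values on cylinders gives the following.
\begin{itemize}
\item If $\nu$ is exchangeable, so is $T_u\nu$, and $T_u\nu$ depends only on
the anagram class of~$u$. In particular the $T_u$ commute on exchangeable
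measures.
\item If $\nu$ is uniform, so is $T_u\nu$, and $T_u\nu$ depends only on~$|u|$.
\item $T_u\nu_f=f(u)\nu_f$.
\end{itemize}

A Borel set $E$ is \emph{invariant} if $u\xi\in E\iff\xi\in E$ for all $u$
and~$\xi$. Then $E\cap\Up u=uE$. Hence restriction to $E$ preserves
exchangeability and uniformity. Moreover $\nu_f|_E=\nu_f(E)\nu_f$, so that
$\nu_f(E)\in\{0,1\}$. The set $\partial\M$ is invariant. So are, in an
Artin--Tits monoid, the sets $E_J$ and $\{\Delta^\infty\}$.

Since $\{u\}=\Up u\setminus\bigcup_{a\in\Sigma}\Up ua$, inclusion-exclusion
gives
\begin{equation}\label{e:atom}
\nu(\{u\})=\sum_A(-1)^{\#A}\,\nu\bigl(\Up(u\cdot{\textstyle\bigvee}A)\bigr),
\qquad\text{and so}\qquad\nu_f(\{u\})=f(u)\mu_f(1).
\end{equation}

The indicator of a clopen set $B$ is a finite combination
$\sum c_u\mathbf 1_{\Up u}$. The coefficients are unique, as one sees by
evaluating on~$\M$. Put $h_B(f)=\sum c_uf(u)$. This is finitely additive
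in~$B$, and $\Mb$ is compact. Hence
\begin{equation}\label{e:hB}
\nu_f\text{ exists}\iff h_B(f)\geq0\text{ for each of the countably many
clopen sets }B.
\end{equation}

The next lemma is the usual Patterson--Sullivan construction;
compare~\cite{AM,BLRS}.

\begin{lemma}\label{l:exist}
If $f$ is critical, then $\nu_f$ exists and is carried by $\partial\M$.
\end{lemma}

\begin{proof}
For $0<t<1$, put $f_t(u)=f(u)t^{|u|}$. By left cancellation, the measure
$G_f(t)^{-1}\sum_uf_t(u)\delta_u$ is~$\nu_{f_t}$. Letting $t\to1$
in~\eqref{e:hB} shows that $\nu_f$ exists. By~\eqref{e:atom} at $u=e$ we have
$G_f(t)=1/\mu_f(t)$. Pringsheim's theorem gives $\mu_f(1)=0$, so
$\nu_f(\{u\})=0$ for all $u\in\M$.
\end{proof}

\subsection{Normal forms}

For the rest of this section $\M$ is an Artin--Tits monoid. Let $\Si$ be the
smallest subset of $\M$ containing $\Sigma$ and closed under right divisors
and existing joins. For $x,y\in\Si$, write $x\to y$ if $x$ is the greatest
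prefix of $xy$ in~$\Si$. We use the following results;
see~\cite{DDH} and~\cite[\S2]{AGJM2}.
\begin{itemize}
\item[(N1)] $\Si$ is finite and contains no square $a^2$ of a letter. In
particular $a\to a$ for all $a\in\Sigma$.
\item[(N2)] Every $u\in\M$ is the product of a unique path
$x_1\to x_2\to\cdots$ in $\Si$ which is eventually equal to~$e$. The product
$x_1\cdots x_j$ is the greatest prefix of $u$ among the products of $j$
elements of~$\Si$.
\item[(N3)] $e\to x$ only if $x=e$. In spherical type, $\Delta\in\Si$, and
$x\to\Delta$ only if $x=\Delta$.
\item[(N4)] Let $\C$ be $\Si$ deprived of $e$ and, in spherical type,
of~$\Delta$. If $\M$ is irreducible, the \emph{Charney graph} $(\C,\to)$ is
strongly connected~\cite{AGJM2}.
\end{itemize}

Let $(u_n)$ be a cofinal chain in $\xi\in\Mb$. By (N1) and (N2), the $j$-th
factor of $u_n$ is eventually equal to an element $X_j(\xi)$ which does not
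depend on the chain, and the products $X_1(\xi)\cdots X_j(\xi)$ are cofinal
in~$\xi$. Conversely, an infinite path is obtained in this way from the ideal
generated by its partial products. So $\xi\mapsto(X_j(\xi))_{j\geq1}$ is a
Borel bijection from $\Mb$ onto the set of infinite paths in~$\Si$. We call
this path the \emph{normal form} of~$\xi$.

We use the same symbol for a finite path and for its product. If the last
factor $x$ of a finite path $w$ satisfies $x\to X_1(\eta)$, then the normal
form of $w\eta$ is $w$ followed by the normal form of~$\eta$. An element is
fair if and only if each letter is in the support of infinitely many of its
factors. By (N3) and (A4), an infinite element other than $\Delta^\infty$ has
all but finitely many factors in~$\C$.

\subsection{Recurrence and a renewal equation}

A \emph{loop at} $y\in\C$ is a path $(z_1,\dots,z_k)$ in~$\C$, with $k\geq1$,
such that $z_1=y$ and $z_k\to y$. If $\M$ is irreducible with at least two
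letters, then $\Sigma\subseteq\C$. If $\M$ has one letter, its only fair
element is~$\Delta^\infty$.

\begin{lemma}\label{l:rec}
Let $\M$ be irreducible and $\nu$ exchangeable. For $\nu$-almost every fair
$\xi\neq\Delta^\infty$, every $x\in\C$ occurs infinitely often in the normal
form of~$\xi$.
\end{lemma}

\begin{proof}
Fix $x\neq y$ in~$\C$. Let $A$ be the set of fair elements whose normal form
begins with~$y$, contains $y$ infinitely often, and avoids~$x$. The
exceptional elements lie in countably many sets of the form $uA$, and
$\nu(uA)=T_u\nu(A)$. So it is enough to prove that $\nu(A)=0$ for every
exchangeable~$\nu$.

For $n\geq1$, let $W_n$ be the set of loops at $y$ which avoid $x$ and contain
$y$ exactly $n$ times. Put $W=\bigcup_nW_n$. Cutting before the $(n+1)$-th
occurrence of $y$ gives
\begin{equation}\label{e:cut}
A=\bigsqcup_{w\in W_n}wA\qquad\text{for every }n\geq1.
\end{equation}

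Fix a word for each element of~$\Si$. By concatenation, each finite path then
has a word. By (N4) there is a loop $\alpha$ at $y$ which visits $x$ and every
letter. Call $\beta\in W$ \emph{long} if its word contains each letter at
least as often as the word of~$\alpha$. By fairness, $A$ is the union of the
sets $\beta A$ with $\beta$ long.

Fix a long~$\beta$. Since $a\to a$ for all letters, we may repeat the factors
of $\alpha$ which are letters as often as we wish. We thus obtain a loop
$\beta'$ at $y$ which visits $x$ and satisfies $\beta'\approx\beta$. The sets
$w\beta'A$, for $w\in W$, are pairwise disjoint: the position of the first $x$
in the normal form determines the number of factors of~$w$, and hence $w$
itself. Using exchangeability and then~\eqref{e:cut},
\[
\nu(\Mb)\ \geq\ \sum_{n\geq1}\sum_{w\in W_n}\nu(w\beta'A)
\ =\ \sum_{n\geq1}\sum_{w\in W_n}\nu(\beta wA)
\ =\ \sum_{n\geq1}\nu(\beta A).
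\]
Therefore $\nu(\beta A)=0$, and $\nu(A)=0$.
\end{proof}

For a letter $a\in\C$, let $\Lambda_a$ be the set of loops at $a$ which contain
the factor $a$ only once. It contains the loop $(a)$.

\begin{lemma}\label{l:renew}
Let $\M$ be irreducible with at least two letters. Let $\nu$ be exchangeable
and carried by the fair elements other than~$\Delta^\infty$. Then, for every
letter~$a$,
\[
\nu=\sum_{\lambda\in\Lambda_a}T_\lambda\nu .
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of elements whose normal form begins with $a$ and contains
$a$ infinitely often. Then $A=\bigsqcup_{\lambda\in\Lambda_a}\lambda A$. Let
$\Pi$ be the set of finite paths in~$\Si$, including the empty one, which
avoid $a$ and can be followed by~$a$. The sets $\pi A$, for $\pi\in\Pi$, are
disjoint. Every $T_u\nu$ satisfies the same hypotheses as~$\nu$, so by
Lemma~\ref{l:rec} it is carried by their union. Hence
\[
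\nu(\Up u)=\sum_{\pi}\nu(u\pi A)
=\sum_{\pi,\lambda}\nu(u\pi\lambda A)
=\sum_{\pi,\lambda}\nu(\lambda u\pi A)
=\sum_\lambda\nu(\Up\lambda u).
\]
The two measures in the statement thus agree on all cylinders, including
$\Up e=\Mb$.
\end{proof}

The following inequality replaces the identity for words recalled in the
introduction.

\begin{proposition}\label{p:harnack}
Let $\M$ be any Artin--Tits monoid, and let $\nu$ be an exchangeable measure
carried by $\F(\M)$. Then $T_a\nu\leq\nu$ for every letter~$a$.
\end{proposition}

\begin{proof}
Suppose first that $\M$ is irreducible. The part of $\nu$ carried by
$\{\Delta^\infty\}$, if any, is fixed by~$T_a$. For the remaining part, keep
only the term $\lambda=(a)$ in Lemma~\ref{l:renew}.

In general, write $\M=\M'\times\M''$, where $\M'$ is the irreducible factor
containing~$a$. For a Borel set $B''\subseteq\overline{\M''}$, the measure
$B'\mapsto\nu(B'\times B'')$ is exchangeable and carried by $\F(\M')$. So the
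signed measure $\nu-T_a\nu$ is non-negative on Borel rectangles, and hence on
all Borel sets.
\end{proof}

\subsection{Letters which do not recur}

\begin{lemma}\label{l:stray}
Let $\nu$ be exchangeable, $J\subseteq\Sigma$, and $a\notin J\cup J^\perp$.
Then $a\notin\supp\xi$ for $\nu$-almost every $\xi\in E_J$.
\end{lemma}

\begin{proof}
Write $F=\F(\M_J)$. By~\eqref{e:EJ}, the exceptional elements lie in the sets
$uF$ with $a\in\supp u$. For such a $u$ we have $u\approx u'a$ for some~$u'$,
and $\nu(uF)=T_{u'}\nu(aF)$. So it is enough to prove that $\nu(aF)=0$ for
every exchangeable~$\nu$.

Put $L=\{c\in J:\ell(a,c)=2\}$. By hypothesis $L\neq J$. Let $R$ be the set of
elements of $\M_J$ which have no right divisor in~$L$. By (A2), the right
divisors of $w\in\M_J$ which lie in $\M_L$ all right divide one of them.
Consequently $w$ has a unique factorization in $R\cdot\M_L$.

\smallskip\noindent\emph{Step 1: if $v,z\in\M_J$ and $v\leq az$, then
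$v\in\M_L$.} We use induction on $|v|$. Write $v=cv_1$ with $c\in J$. Then
$a\vee c\leq az$. By (A1), the alternating word $cac\cdots$ of length
$\ell(a,c)-1$ is a prefix of~$z$. Since $a\notin\supp z$, this forces
$\ell(a,c)=2$ and $z=cz_1$. Thus $c\in L$ and $az=caz_1$, so $v_1\leq az_1$,
and the induction hypothesis applies.

\smallskip\noindent\emph{Step 2: the sets $waF$, for $w\in R$, are pairwise
disjoint.} Suppose that $\xi\in waF\cap w'aF$. Then $w\vee w'$ exists and
belongs to~$\xi$. By (A2), $w\vee w'=wv=w'v'$ with $v,v'\in\M_J$. Since
$\xi\in waF$, we have $wv\leq waz$ for some $z\in\M_J$. Step~1 gives
$v\in\M_L$, and likewise $v'\in\M_L$. Uniqueness of the factorization gives
$w=w'$.

\smallskip\noindent\emph{Step 3: every $\eta\in F$ has infinitely many
prefixes in~$R$.} Otherwise, infinitely many terms of a cofinal chain in
$\eta$ would lie in $w\M_L$ for the same $w\in R$. Then $\eta\in w\Mb_L$, so
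$J(\eta)\subseteq L\neq J$, a contradiction.

\smallskip
For $w\in\M_J$ we have $wF=F\cap\Up w$. Step~2 and exchangeability give
\[
\nu(\Mb)\geq\sum_{w\in R}\nu(waF)=\sum_{w\in R}\nu(awF)
=\int_F\#(R\cap\eta)\;d(T_a\nu)(\eta).
\]
The integrand is infinite by Step~3. Hence $\nu(aF)=T_a\nu(F)=0$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Bernoulli measures: proof of Proposition~\ref{p:bern}}

On a direct product, marginals of Bernoulli measures and products of Bernoulli
measures are Bernoulli. An element is fair if and only if its coordinates are
fair. So we may assume that $\M$ is irreducible.

\paragraph{Admissible valuations give fair measures.}
If $\M$ is spherical and $f\equiv1$, then $\nu_f=\delta_{\Delta^\infty}$, and
$\Delta^\infty$ is fair. Suppose that $f$ is critical. By Lemma~\ref{l:exist}
and the zero-one law of \S\ref{s:transl}, $\nu_f$ exists and is carried by a
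single $E_J$, with $J\neq\emptyset$. If $J\neq\Sigma$, irreducibility provides
a letter $a\notin J\cup J^\perp$. Lemma~\ref{l:stray} then gives
$f(a)=\nu_f(\Up a)=0$, a contradiction. So $J=\Sigma$.

\paragraph{Fair measures have admissible valuations.}
Suppose that $\nu_f$ is carried by $\F(\M)$. Then $f\leq1$. Also $f>0$,
because every letter occurs almost surely. If $f\equiv1$, the cylinders of the
letters have a common point, so $\M$ is spherical and $f$ is admissible.

Otherwise $f(a)<1$ for some letter~$a$. In spherical type,
$a\Delta^\infty=\Delta^\infty$ then gives $\nu_f(\{\Delta^\infty\})=0$. In
particular $\M$ has at least two letters. Lemma~\ref{l:renew} yields
$\sum_{\lambda\in\Lambda_a}f(\lambda)=1$. Distinct finite sequences of loops
of $\Lambda_a$ concatenate to normal forms of distinct elements. Hence
$G_f(1)=\infty$.

It remains to show that $G_f(t)<\infty$ for $t<1$. Let $x\in\C$. By
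Lemma~\ref{l:rec}, some set $u\{X_1=x\}$ has positive measure, so
$\nu_f(X_1=x)>0$. Choose $c\in(0,1]$ with $\nu_f(X_1=x)\geq cf(x)$ for all
$x\in\C$. For a path $(x_1,\dots,x_k)$ in~$\C$,
\[
\nu_f(X_1=x_1,\dots,X_k=x_k)=f(x_1\cdots x_{k-1})\,\nu_f(X_1=x_k)
\geq c\,f(x_1\cdots x_k).
\]
So the paths with $k$ factors in $\C$ have total weight at most $1/c$, and
their products have length at least~$k$. Every element of $\M$ is such a
product, preceded in spherical type by a power of~$\Delta$. Thus
$G_f(t)\leq c^{-1}(1-t)^{-2}$ for $t<1$, and $f$ is critical.\qed

\subsection{Fair measures: proof of Theorem~\ref{t:finetti}}

By Proposition~\ref{p:bern}, the mixtures in the statement are exchangeable
and carried by $\F(\M)$.

For the converse we use Hausdorff's moment theorem in several
variables~\cite{HS}. A function $g:\NN^\Sigma\to\mathbb R$ is of the form
$g(n)=\int p^n\,d\rho(p)$, for a non-negative measure $\rho$ on
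$[0,1]^\Sigma$, if and only if all its iterated differences, formed with the
operators $g\mapsto g-g(\cdot+\mathbf e_a)$, are non-negative. Here
$p^n=\prod_ap_a^{n_a}$, and $\mathbf e_a$ is the basis vector of index~$a$.
Recall also that a signed measure on $[0,1]^\Sigma$ is determined by its
moments.

By Proposition~\ref{p:harnack}, the cone of exchangeable measures carried by
$\F(\M)$ is stable under the commuting operators $T_a$ and $1-T_a$. Let $\nu$
be a probability measure in this cone, and write $T^n=\prod_aT_a^{n_a}$. For
each Borel set~$B$, the function
\[
g_B(n)=T^n\nu(B)
\]
therefore satisfies Hausdorff's condition. Let $\rho$ be the probability
measure which represents~$g_{\Mb}$.

Let $k,k'\in\NN^\Sigma$ count the letters on the two sides of a defining
relation. Then $g_{\Mb}(n+k)=g_{\Mb}(n+k')$ for all~$n$, so the signed measure
$(p^k-p^{k'})\rho$ vanishes. Thus $\rho$-almost every $p$ defines a
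valuation~$f$, and
\begin{equation}\label{e:moments}
\nu(\Up u)=\int f(u)\,d\rho(f)\qquad(u\in\M).
\end{equation}

For $B$ clopen, linearity shows that $g_B$ is the moment sequence of the
signed measure $h_B\rho$. It is also the moment sequence of a non-negative
measure. Hence $h_B\geq0$ holds $\rho$-almost everywhere. By~\eqref{e:hB},
$\nu_f$ exists for $\rho$-almost every~$f$, and~\eqref{e:moments} gives
$\nu=\int\nu_f\,d\rho(f)$.

Since $\nu$ is carried by $\F(\M)$, so is $\rho$-almost every~$\nu_f$. By
Proposition~\ref{p:bern}, $\rho$ is carried by $\Adm(\M)$. Finally,
\eqref{e:moments} determines the moments of $\rho$, and hence $\rho$
itself.\qed

\subsection{All exchangeable measures: proof of Theorem~\ref{t:all}}

We have $\M_{J\cup J^\perp}=\M_{J^\perp}\times\M_J$. The measure
$\nu_{J,\kappa,f}$ vanishes on $\Up u$ if $u$ is not in this submonoid. For
$u=u_1u_2$, with $u_1\in\M_{J^\perp}$ and $u_2\in\M_J$,
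\[
\nu_{J,\kappa,f}(\Up u)=
\frac{\#\{v\in\M_{J^\perp}:u_1v\in\kappa\}}{\#\kappa}\;f(u_2).
\]
Since $\approx$ is a congruence, this is unchanged when the letters of a word
for $u$ are permuted. So $\nu_{J,\kappa,f}$ is exchangeable, and so are the
mixtures of these measures.

Conversely, let $\nu$ be exchangeable. By Lemma~\ref{l:stray}
and~\eqref{e:EJ}, $\nu$-almost every $\xi\in E_J$ is of the form $u\eta$ with
$u\in\M_{J^\perp}$ and $\eta\in\F(\M_J)$. This factorization is unique, by the
product structure. Hence $\nu$ is carried by the countably many disjoint sets
\[
E_{J,\kappa}=\bigsqcup_{u\in\kappa}u\,\F(\M_J).
\]
The restriction of $T_u\nu$ to $\F(\M_J)$ is an exchangeable measure on
$\Mb_J$, and it is the same for all $u\in\kappa$. Conditionally on
$E_{J,\kappa}$, the element $u$ is therefore uniform on~$\kappa$, and $\eta$
is independent of $u$ with an exchangeable law carried by $\F(\M_J)$. For
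$J\neq\emptyset$, Theorem~\ref{t:finetti} expresses this law as a unique
mixture of the $\nu_f$ with $f\in\Adm(\M_J)$.

This proves existence. It also proves uniqueness, since $\nu_{J,\kappa,f}$ is
carried by $E_{J,\kappa}$. Uniqueness implies the assertion on extremal
measures, and the last assertion follows from $E_\emptyset=\M$.\qed

\subsection{Uniform measures: proof of Theorem~\ref{t:uniform}}

The measures in the statement are uniform, and they are carried by
$\partial\M$ by Lemma~\ref{l:exist}. Let $\nu$ be a uniform probability
measure on $\partial\M$, with $\nu(\Up u)=\gamma_{|u|}$. It is exchangeable.

\paragraph{The irreducible case.}
Let $\emptyset\neq J\neq\Sigma$, and choose $a\notin J\cup J^\perp$. By
Lemma~\ref{l:stray}, the uniform measure $\nu|_{E_J}$ vanishes on $\Up a$. It
then vanishes on the cylinder of every letter, so it is zero. Thus $\nu$ is
carried by $\F(\M)$, and $\nu=\int\nu_f\,d\rho(f)$ by Theorem~\ref{t:finetti}.
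For any two letters $a$ and~$b$,
\[
\int\bigl(f(a)-f(b)\bigr)^2\,d\rho(f)=\gamma_2-2\gamma_2+\gamma_2=0 .
\]
So $\rho$-almost every $f$ is of the form $t^{|u|}$. Such a valuation is
admissible only if $t=p_0$, or if $t=1$ and $\M$ is spherical.

\paragraph{The general case.}
Let $\M_1,\dots,\M_m$ be the irreducible factors. Growth series multiply, so
$p_0=\min_kp_0(\M_k)$. Partition $\Mb$ into finitely many invariant sets,
according to whether each coordinate is finite, is the point $\Delta^\infty$
of its factor, or is another infinite element. We may assume that $\nu$ is
carried by one of these sets.

Each marginal of $\nu$ is uniform, with the same sequence $(\gamma_n)$. Some
coordinate $k$ is infinite. By the irreducible case, $\gamma_n=t^n$ for
all~$n$, with $t=1$ or $t=p_0(\M_k)$. Thus $\nu=\nu_t$.

If $t=1$, every cylinder has probability~$1$, so $\M$ is spherical and
$\nu=\delta_{\Delta^\infty}$. Suppose that $t=p_0(\M_k)<1$, and consider
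another coordinate~$l$. If it is infinite, the irreducible case gives
$t=p_0(\M_l)$. If it is finite, then by~\eqref{e:atom} its marginal is
proportional to $\sum_{u\in\M_l}t^{|u|}\delta_u$. This series must converge,
so $t\leq p_0(\M_l)$. Hence $t=p_0$.\qed

\subsection{LCM monoids: proof of Theorem~\ref{t:lcm}}

Point~3 was proved in \S\ref{s:sharp}, so we prove points~1 and~2. Let $V$ be
the vector space of uniform signed measures carried by $\partial\M$. It
contains $\nu_{p_0}$ by Lemma~\ref{l:exist}. All the operators $T_a$, for
$a\in\Sigma$, restrict to the same operator $T:V\to V$, which shifts the
sequence $(\gamma_n)$.

Write $\mu(t)=\sum_j\mu_jt^j$. Equation~\eqref{e:atom} gives
$\sum_j\mu_j\gamma_{n+j}=0$ for all $n\geq0$. Hence $\dim V\leq\deg\mu$ and
$\mu(T)=0$. Since $\mu_0=1$, the operator $T$ is invertible.

The map $\xi\mapsto u\xi$ is a Borel isomorphism onto $\Up u$, so total
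variations satisfy $T_u|\nu|=|T_u\nu|$. Consequently $|\nu|\in V$ for all
$\nu\in V$. Thus $V$ is a finite-dimensional vector lattice of measures. Such
a lattice has a basis of mutually singular probability measures
$\sigma_1,\dots,\sigma_r$, which generate its positive cone. This proves
point~1.

The measures $T\sigma_1,\dots,T\sigma_r$ are non-zero, non-negative and
mutually singular. Since there are $r$ of them, $T\sigma_i=c_i\sigma_{\pi(i)}$
for some permutation $\pi$ and some constants $c_i>0$. Consider a cycle of
$\pi$ of length~$k$, and let $p$ be the geometric mean of the corresponding
constants. On the span of this cycle, the minimal polynomial of $T$ is
$t^k-p^k$, which therefore divides~$\mu$. If $k=1$, then
$T\sigma_i=p\sigma_i$, so $\sigma_i(\Up u)=p^{|u|}$ and $\sigma_i$ is
Bernoulli. This proves point~2.\qed

\section{Conclusion and perspectives}\label{s:concl}

For Artin--Tits monoids, the description of exchangeable measures, and hence
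of uniform measures, is complete. For general LCM monoids we have the optimal
bound on the number of extremal uniform measures, but one question remains. We
do not know whether the permutation $\pi$ in the last proof can have a cycle
of length greater than~$1$. Equivalently, we do not know whether every uniform
measure on the boundary of an LCM monoid is a mixture of Bernoulli measures.
In Artin--Tits monoids such cycles are ruled out by the loops $a\to a$ of the
Charney graph.

It would also be natural to seek a version of Theorem~\ref{t:finetti} for
trace monoids acting on a finite set of states, such as the markings of a safe
Petri net. Mixtures of Markov measures should then take the place of mixtures
of Bernoulli measures, as they do in~\cite{DF} for words.

\end{document}
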